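# One vote and one swap: a short proof of the exact recovery threshold for correlated block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rácz and Zhang determined the threshold for exact community recovery from $K$ correlated, unaligned stochastic block models. We give a short, self-contained proof of both directions for every $K$. For achievability, we glue the graphs together, take one majority vote at each vertex, and bound its failure probability by one exponential moment. For impossibility, we swap two vertices in a way that preserves both the observed graphs and the probability of the outcome. The same arguments give the exact matching threshold and the optimal exponent for the number of misclassified vertices.

## 1. The theorem and what is new

Fix $a,b>0$, $s\in[0,1]$ and an integer $K\ge2$. Put
$$L=\log n,\qquad p=\frac{aL}{n},\qquad q=\frac{bL}{n},\qquad t=1-s,$$
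$$T=\frac{a+b}{2},\qquad D=\frac{(\sqrt a-\sqrt b)^2}{2}=T-\sqrt{ab}.$$

Let $\sigma$ be uniform on $\{\pm1\}^n$. Set $p_{vw}=p$ if $\sigma_v=\sigma_w$, and $p_{vw}=q$ otherwise. A parent graph on $[n]$ contains each pair $vw$ independently with probability $p_{vw}$. Each of the graphs $H_1,\dots,H_K$ keeps each parent edge independently with probability $s$.

We observe $G_i=\pi_i(H_i)$ for $i\in[K]$, where $\pi_1$ is the identity and $\pi_2,\dots,\pi_K$ are independent uniform permutations. An estimator $\hat\sigma$ is a function of $(G_1,\dots,G_K)$. Let $\operatorname{err}(\hat\sigma)$ be its Hamming distance to the nearer of $\sigma$ and $-\sigma$. "Whp" means with probability tending to $1$.

**Theorem** (Rácz and Zhang [1, Theorems 1 and 2]). *Let*
$$\gamma=\min\Big\{\,s(1-t^{K-1})\,T+s\,t^{K-1}D,\ \ (1-t^K)\,D\,\Big\}.$$

*(a) If $\gamma>1$, some estimator satisfies $\mathbb P(\hat\sigma=\pm\sigma)\to1$.*

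*(b) If $\gamma<1$, every estimator satisfies $\mathbb P(\hat\sigma=\pm\sigma)\to0$.*

### Previous work

The threshold for one graph is due to Abbe, Bandeira and Hall [2] and Mossel, Neeman and Sly [3]. Rácz and Sridhar [4] proved impossibility when $(1-t^K)D<1$, and settled the regime in which pairs of graphs can be matched exactly. Gaudio, Rácz and Sridhar [5] proved the theorem for $K=2$. Ameen and Hajek [6, 7] study the related problem of matching several graphs. The only proof of the full theorem that I know is that of [1], which builds on [3, 4, 5].

### What is new

The contribution is the proof. It uses only the inequalities of Markov, Chebyshev and Bernstein, and Stirling's formula. No result about block models or graph matching is assumed.

| Task | In [1] | Here |
|---|---|---|
| Pairwise matches are correct | Quoted from [5] | One union bound (Lemma 1) |
| Initial labels | The algorithm of [3], with lemmas from [5] on the geometry of its errors | A crude $o(n)$ bound (Lemma 2) |
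| Unmatched vertices | Łuczak expansion, higher moments, and sharp bounds on intersections of unmatched sets | The same $o(n)$ bound |
| Final labels | Separate votes and analyses for good and bad vertices | One vote and one exponential moment |
| Impossibility | One case quoted from [4]; for the other, a MAP estimator is computed for $K=3$ and the general case is outlined | One swap and a count, for both cases and all $K$ |

The main saving in (a) has a simple source. The earlier proofs count the badly matched vertices sharply, and then multiply by the probability of a wrong vote. We bound both failures together at a single vertex, using only the randomness of its own edges. Crude information about the other vertices is then enough.

### Borrowed ideas

The $k$-core matchings are due to Cullina, Kiyavash, Mittal and Poor [8]. Lemma 1 is a shortened form of the correctness argument in [5, 8, 9]. Combining matchings transitively, examining a cut of $[K]$, and deleting a vertex before taking a core all come from [1, 6].

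Leave-one-out labelling followed by sign alignment is from Gao, Ma, Zhang and Zhou [10]. The cut-norm estimate in Lemma 2 is standard; see Guédon and Vershynin [11]. Our swap combines equiprobable label swaps, as in Dhara, Gaudio, Mossel and Sandon [12], with the exchange of vertices isolated in an intersection graph, as in Cullina and Kiyavash [13].

## 2. One family of exponents

Let $U=H_1\cup\dots\cup H_K$ and $\bar p=\max(p,q)$. The *type* of a pair $vw$ is $I_{vw}=\{i:vw\in H_i\}$. Given $\sigma$, the types are independent.

Call $\sigma$ *balanced* if $|\sum_v\sigma_v|\le n^{2/3}$. This holds whp. Throughout, $n$ is large, and all estimates are uniform over vertices and balanced $\sigma$. We use the convention $0^0=1$.

Fix $S\subseteq[K]$ with $1\in S$, and let $\ell=|S|$. Relative to $S$, a pair $vw$ is

- *visible* if $I_{vw}\cap S\neq\emptyset$;
- *private* if it is visible and $I_{vw}\subseteq S$;
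- *shared* if it is visible but not private.

Given $\sigma$, the pair is visible with probability $\alpha p_{vw}$ and private with probability $\beta p_{vw}$, where
$$\alpha=1-t^\ell,\qquad \beta=(1-t^\ell)\,t^{K-\ell}.$$
Define
$$\gamma_\ell=\alpha T-\beta\sqrt{ab}=(1-t^\ell)\,T-(t^{K-\ell}-t^K)\sqrt{ab}.$$
The two expressions in the theorem are $\gamma_1$ and $\gamma_K$. The sequences $t^\ell$ and $t^{K-\ell}$ are convex in $\ell$, so $\gamma_\ell$ is concave. Hence
$$\gamma=\min_{1\le\ell\le K}\gamma_\ell.\tag{1}$$

## 3. Achievability

In this section we assume $\gamma>0$, so that $s>0$ and $a\ne b$. Let $\eta=\operatorname{sign}(a-b)$ and $k=20$.

For a graph $H$, let $\operatorname{core}(H)$ be the largest vertex set in which every vertex has at least $k$ neighbours. It is what remains after repeatedly deleting vertices of degree less than $k$. It can only grow when vertices or edges are added to $H$.

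A *core matching* from $G$ to $G'$ is an injection $f$ from a set $M\subseteq V(G)$ to $V(G')$ such that every $v\in M$ has at least $k$ neighbours $w\in M$ with $f(v)f(w)\in G'$.

### 3.1 The estimator

1. **Glue.** Take the disjoint union of $G_1,\dots,G_K$. For all $i\neq j$ and every core matching $f$ from $G_i$ to $G_j$, identify each vertex in the domain of $f$ with its image. Take the equivalence relation this generates. Define a simple graph $\hat G$ on $[n]$ by joining $v$ and $w$ if some $G_i$ has an edge whose ends are identified with the vertices $v$ and $w$ of $G_1$.

2. **Label roughly.** For each $v$, let $x^v$ be the lexicographically first maximiser of
$$Q(x)=\eta\sum_{(u,w):\,u\ne w}\Big(\mathbf 1_{\{uw\in G_1\}}-\frac{s(p+q)}2\Big)x_ux_w$$
over vectors with $x_v=0$ and all other entries $\pm1$. Thus $x^v$ depends only on $G_1-v$. Choose $\zeta_v\in\{\pm1\}$ with $\zeta_v\langle x^v,x^1\rangle\ge0$.

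3. **Vote.** Let $\hat\sigma_v$ be the sign of $\eta\,\zeta_v\sum_{w:\,vw\in\hat G}x^v_w$, with ties broken arbitrarily.

Like the estimator of [1], this uses exhaustive search.

### 3.2 Gluing makes no mistakes

**Lemma 1.** *Whp, every core matching from $U$ to itself fixes every vertex of its domain.*

*Proof.* Suppose $f$ has domain $M$ and moves exactly the vertices of a set $R$, with $|R|=m\ge1$. At least $km/2=10m$ edges $e\subseteq M$ of $U$ meet $R$ and satisfy $f(e)\in U$. Discard those with $f(e)=e$. Each of these has the form $\{v,f(v)\}$ with $v\in R$, so at least $9m$ edges remain.

Since $f$ is injective, each set $\{e,f(e)\}$ intersects $\{e',f(e')\}$ for at most two other edges $e'$. We can therefore greedily choose $e_1,\dots,e_{3m}$ meeting $R$ such that the $e_j$ and $f(e_j)$ are $6m$ distinct edges of $U$.

These $6m$ edges are determined by $f|_R$ and the set $\{e_1,\dots,e_{3m}\}$. There are at most $n^{2m}$ choices for the former and at most $\binom{mn}{3m}\le n^{3m}$ for the latter. So the failure probability is at most $\sum_{m\ge1}(n^5\bar p^{\,6})^m=o(1)$. ∎

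If $f$ is a core matching from $G_i$ to $G_j$, then $\pi_j^{-1}f\pi_i$ is a core matching from $U$ to itself. So, on the event of Lemma 1, only copies of the same vertex are identified. In the other direction, the restriction of $\pi_j\pi_i^{-1}$ to $\pi_i(\operatorname{core}(H_i\cap H_j))$ is always a core matching.

Let $S(v)$ be the set of $i$ such that the copy $\pi_i(v)$ in $G_i$ is identified with $v$ in $G_1$. Note that $1\in S(v)$. On the event of Lemma 1 we have shown that
$$vw\in\hat G\iff I_{vw}\cap S(v)\cap S(w)\ne\emptyset,\tag{2}$$
$$i\in S(v)\ \text{ and }\ v\in\operatorname{core}(H_i\cap H_j)\implies j\in S(v).\tag{3}$$

### 3.3 Most vertices are reliable

For the analysis, let $\tau^v=x^v$ if $\langle x^v,\sigma\rangle\ge0$, and $\tau^v=-x^v$ otherwise. Define
$$B_v=\Big\{w\ne v:\ \tau^v_w\ne\sigma_w,\ \text{ or }\ w\notin\operatorname{core}\big((H_i\cap H_j)-v\big)\text{ for some }i\ne j\Big\}.$$
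The set $B_v$ is determined by $\sigma$ and the types of the pairs *not containing* $v$.

**Lemma 2.** *Whp, $|B_v|\le nL^{-1/4}$ for all $v$.*

*Proof.* Condition on $\sigma$. Let $A$ be the adjacency matrix of $H_i\cap H_j$, where we allow $i=j$. For fixed $x,y\in\{-1,0,1\}^n$, the quantity $x^{\top}(A-\mathbb EA)y$ is a sum of independent centred terms bounded by $2$, with total variance $O(nL)$. By Bernstein's inequality, the bound
$$|x^{\top}(A-\mathbb EA)y|\le nL^{2/3}\tag{4}$$
fails with probability $\exp(-\Omega(nL^{1/3}))$. There are at most $K^29^n$ choices of $i,j,x,y$, so whp (4) holds for all of them. Assume this, and fix any $v$.

*Labels.* For each fixed $x$ allowed in Step 2,
$$\mathbb EQ(x)=\tfrac12s|p-q|\,\big(\langle x,\sigma\rangle^2-(n-1)\big),$$
and $|Q(x)-\mathbb EQ(x)|\le nL^{2/3}$ by (4) with $i=j=1$. Suppose $\tau^v$ differs from $\sigma$ at $d$ vertices other than $v$, so that $d\le(n-1)/2$. Compare the maximiser $\tau^v$ with the vector $\sigma$ with its $v$th entry set to zero. This gives
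$$2s|p-q|\,d\,(n-1-d)\le2nL^{2/3}.$$
Hence $d=O(nL^{-1/3})$.

*Cores.* Let $F$ be the set of vertices deleted in forming the core of $(H_i\cap H_j)-v$. Each deletion removes at most $k-1$ edges. Adding the edges to $v$, at most $k|F|$ edges of $H_i\cap H_j$ meet $F$. By (4),
$$|F|\,(n-1)\,s^2\min(p,q)\le\mathbf 1_F^{\top}(\mathbb EA)\mathbf 1\le\mathbf 1_F^{\top}A\mathbf 1+nL^{2/3}\le2kn+nL^{2/3}.$$
Hence $|F|=O(nL^{-1/3})$. Summing these bounds gives $|B_v|=O(nL^{-1/3})$. ∎

### 3.4 The vote: proof of (a)

Fix $v$ and a set $S\ni1$ of size $\ell$. Relative to $S$, define

- $X$, the number of shared pairs $vw$ with $w\notin B_v$;
- $Y$, the sum of $\eta\sigma_v\sigma_w$ over private pairs $vw$ with $w\notin B_v$;
- $Z$, the number of visible pairs $vw$ with $w\in B_v$.

Let $\mathcal G$ be the event that $\sigma$ is balanced and the conclusions of Lemmas 1 and 2 hold. On $\mathcal G$ we have $\langle\tau^v,\tau^1\rangle>0$ for every $v$. So $\zeta_vx^v=\pm\tau^v$, with the same sign for all $v$. Up to this global sign, $v$ is labelled correctly unless
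$$\eta\sigma_v\sum_{w:\,vw\in\hat G}\tau^v_w\le0.\tag{5}$$

**A deterministic step.** Put $C=kK^2$. We claim that if $\mathcal G$ holds, $S(v)=S$, and (5) holds, then
$$X\le C\qquad\text{and}\qquad Y-Z\le C.\tag{6}$$

Take $i\in S$ and $j\notin S$. By (3), $v\notin\operatorname{core}(H_i\cap H_j)$. So, in $H_i\cap H_j$, the vertex $v$ has fewer than $k$ neighbours in $\operatorname{core}((H_i\cap H_j)-v)$, since otherwise it could be added to that core. That core contains every $w\ne v$ outside $B_v$. Summing over $i$ and $j$ gives $X\le C$.

Next, every $w\neq v$ outside $B_v$ has $\tau^v_w=\sigma_w$, and has $S(w)=[K]$ by (3). By (2), such a $w$ votes in (5) exactly when $vw$ is visible. A vertex $w\in B_v$ can vote only if $vw$ is visible. So the left side of (5) is at least $Y-X-Z$. This proves (6).

**One exponential moment.** We now bound the probability of (6), without conditioning on $\mathcal G$ or $S(v)$. Condition only on $\sigma$ and the types of pairs not containing $v$. Suppose that $\sigma$ is balanced and $|B_v|\le nL^{-1/4}$. Put
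$$\lambda=(a/b)^{\eta/2}>1,\qquad W=L^{-X}\lambda^{Z-Y}.$$
Then (6) implies $W\ge(L\lambda)^{-C}=n^{-o(1)}$.

The variable $W$ is a product of independent factors, one for each $w\ne v$. For $w\in B_v$, the factor has mean $1+O(L/n)$. For $w\notin B_v$, it has mean
$$1-\alpha p_{vw}+\beta p_{vw}\lambda^{-\eta\sigma_v\sigma_w}+\frac{(\alpha-\beta)p_{vw}}{L}=1-\alpha p_{vw}+\beta\sqrt{pq}+O(1/n).$$
Here we used $p\sqrt{b/a}=q\sqrt{a/b}=\sqrt{pq}$. Since $\sum_wp_{vw}=(T+o(1))L$ and $|B_v|=o(n)$, the inequality $1+z\le\exp z$ gives
$$\mathbb EW\le\exp\Big(\big(-\alpha T+\beta\sqrt{ab}+o(1)\big)L\Big)=n^{-\gamma_\ell+o(1)}.$$
By Markov's inequality, (6) has conditional probability at most $n^{-\gamma_\ell+o(1)}$.

Sum over the $n$ vertices and the $2^{K-1}$ sets $S$, and use (1):
$$\mathbb E\big[\operatorname{err}(\hat\sigma)\,\mathbf 1_{\mathcal G}\big]\le n^{1-\gamma+o(1)}.\tag{7}$$
If $\gamma>1$, the right side tends to $0$. Since $\mathbb P(\mathcal G)\to1$, this proves (a). ∎

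## 4. Impossibility

Assume $\gamma<1$. The cases $s=0$ and $a=b$ are now allowed. Fix $S\ni1$ with $\gamma_{|S|}=\gamma$. The words visible, private and shared refer to this $S$.

Call a vertex *undecided* if it lies in no shared pair and has equally many private neighbours in the two communities. Call $\{v,w\}$ *swappable* if $v$ and $w$ are undecided, lie in different communities, and have distance at least $3$ in $U$.

### 4.1 The swap

An *outcome* is a triple $\omega=(\sigma,(H_i),(\pi_i))$. For distinct $v,w$, let $\rho$ be the transposition of $v$ and $w$. Define $\Phi_{vw}(\omega)$ by
$$\sigma\mapsto\sigma\circ\rho,\qquad\qquad H_i\mapsto\rho(H_i),\quad\pi_i\mapsto\pi_i\circ\rho\quad\text{for }i\notin S,$$
leaving $H_i$ and $\pi_i$ unchanged for $i\in S$. This map is an involution, and it changes none of the observed graphs $G_i=\pi_i(H_i)$.

**Lemma 3.** *If $\{v,w\}$ is swappable in $\omega$, then $\mathbb P(\Phi_{vw}(\omega))=\mathbb P(\omega)$.*

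*Proof.* We have
$$\mathbb P(\omega)=2^{-n}(n!)^{1-K}\prod_{e\in U}p_e\,s^{|I_e|}t^{K-|I_e|}\prod_{e\notin U}\big(1-(1-t^K)p_e\big).$$
Call an edge *internal* if its ends lie in the same community. The expression above depends only on the community sizes, the number of edges of $U$ of each type, and the number of internal edges of $U$. The swap clearly preserves the community sizes.

Every edge of $U$ at $v$ or $w$ is either private or invisible. The private edges stay in place. The invisible edges move from $v$ to $w$, or from $w$ to $v$. No two edges collide, because $v$ and $w$ have distance at least $3$. So the number of edges of each type is preserved.

A moved edge is internal after the swap exactly when it was internal before, because the label moves with it. Each private edge at $v$ or $w$ changes from internal to non-internal or the reverse. Exactly half of these edges were internal, so the number of internal edges is preserved too. ∎

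### 4.2 Many vertices are undecided

**Lemma 4.** *Fix $\varepsilon>0$. Whp, the maximum degree $\Delta$ of $U$ is at most $L^2$, and each community contains at least $n^{1-\gamma-\varepsilon}$ undecided vertices.*

*Proof.* Condition on a balanced $\sigma$. With $d=\lceil L^2\rceil$,
$$\mathbb P(\Delta>L^2)\le n\binom nd\bar p^{\,d}\le n\,(3n\bar p/d)^d=o(n^{-2}).$$

Let $E_v$ be the event that $v$ is undecided, and let $h=\lfloor\beta\sqrt{ab}\,L/2\rfloor$. The event $E_v$ occurs if $v$ has exactly $h$ private neighbours in each community and lies in no other visible pair. Let $n_1,n_2\sim n/2$ count the other vertices in the community of $v$ and in the opposite community. Then
$$\mathbb P(E_v)\ge\binom{n_1}h\binom{n_2}h(\beta^2pq)^h\cdot(1-\alpha p)^{n_1}(1-\alpha q)^{n_2}.$$
The factor after the dot is $n^{-\alpha T+o(1)}$. If $\beta>0$, Stirling's formula shows that the factor before the dot is
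$$\Big((1+o(1))\,\frac{\mathrm e\,\beta\sqrt{ab}\,L}{2h}\Big)^{2h}=n^{\beta\sqrt{ab}+o(1)}.$$
If $\beta=0$, that factor is $1$. In both cases $\mathbb P(E_v)\ge n^{-\gamma-o(1)}$. So the number $N$ of undecided vertices in a given community has mean $\mu\ge n^{1-\gamma-o(1)}$.

For $v\ne w$, the events $E_v$ and $E_w$ are independent given $vw\notin U$. Therefore
$$\mathbb P\big(E_v\cap E_w\cap\{vw\notin U\}\big)\le\frac{\mathbb P(E_v)\,\mathbb P(E_w)}{1-\bar p}.$$
Among the $N^2$ ordered pairs of undecided vertices in the community, at most $(1+\Delta)N$ are equal or adjacent. Hence
$$\mathbb EN^2\le\frac{\mu^2}{1-\bar p}+(1+L^2)\mu+n^2\,\mathbb P(\Delta>L^2)=(1+o(1))\mu^2.$$
By Chebyshev's inequality, $N\ge\mu/2$ whp. ∎

### 4.3 Proof of (b)

At most $\Delta^2$ other vertices lie within distance $2$ of a given vertex. So Lemma 4, with $\varepsilon<1-\gamma$, shows that whp there are at least $L$ swappable pairs.

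Fix an estimator $\hat\sigma$. Let $\mathcal A$ be the set of outcomes in which $\hat\sigma=\pm\sigma$ and there are at least $L$ swappable pairs. Consider the map
$$(\omega,\{v,w\})\longmapsto\Phi_{vw}(\omega),\qquad\omega\in\mathcal A,\quad\{v,w\}\text{ swappable in }\omega.$$

This map is injective for $n\ge5$. Indeed, the swap does not change the observed graphs, so it does not change $\hat\sigma$. In the new outcome, the estimator, taken with its better sign, is therefore wrong exactly at $v$ and $w$. So the new outcome determines $\{v,w\}$, and applying $\Phi_{vw}$ again recovers $\omega$.

The probabilities of the images sum to at most $1$, so Lemma 3 gives $L\,\mathbb P(\mathcal A)\le1$. Hence
$$\mathbb P(\hat\sigma=\pm\sigma)\le1/L+o(1).$$
The bound is uniform in $\hat\sigma$, so it also covers randomised estimators. ∎

This completes the proof of the theorem.

## 5. Two by-products

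The first by-product extends the theorem below the threshold. For a single graph, the optimal error rate is due to Zhang and Zhou [14]. I am not aware of an earlier statement for the present model.

**Corollary 5** (optimal number of errors). *Let $0<\gamma<1$ and $0<\varepsilon<1-\gamma$. The estimator of Section 3 has $\operatorname{err}(\hat\sigma)\le n^{1-\gamma+\varepsilon}$ whp. Every estimator has $\operatorname{err}(\hat\sigma)>n^{1-\gamma-\varepsilon}$ whp.*

*Proof.* The upper bound follows from (7) and Markov's inequality.

For the lower bound, put $m=n^{1-\gamma-\varepsilon}$ and $r=n^{1-\gamma-\varepsilon/2}$. Let $\mathcal A$ be the event that $\operatorname{err}(\hat\sigma)\le m$ and that the conclusion of Lemma 4 holds with $\varepsilon/2$. Each outcome in $\mathcal A$ has at least $(r-m)(r-m-L^4)\ge r^2/2$ swappable pairs of correctly labelled vertices.

After such a pair is swapped, the estimator makes at most $m+2<n/2$ errors, and these include both swapped vertices. So each outcome has at most $(m+2)^2$ preimages. By Lemma 3, $\mathbb P(\mathcal A)\le2(m+2)^2/r^2\to0$. ∎

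The second by-product is the matching threshold of [1, Theorems 3 and 4]. For $a=b$ it was obtained independently in [6].

**Corollary 6** (exact matching). *Let $\kappa=s(1-t^{K-1})T$. If $\kappa>1$, then $(\pi_2,\dots,\pi_K)$ can be recovered whp. If $\kappa<1$, every estimator of $(\pi_2,\dots,\pi_K)$ fails whp.*

*Proof.* Let $\kappa>1$. Drop the condition on labels from the definition of $B_v$; Lemma 2 then needs only $s>0$. As in Section 3.4, $S(v)=S$ forces $X\le C$. The same moment calculation with $W=L^{-X}$ bounds the conditional probability of $X\le C$ by $n^{-(\alpha-\beta)T+o(1)}$.

The sequence $\alpha-\beta=1-t^\ell-t^{K-\ell}+t^K$ is concave in $\ell$ and symmetric about $K/2$. So $(\alpha-\beta)T\ge\kappa$ for $1\le\ell\le K-1$. By a union bound, whp $S(v)=[K]$ for all $v$. By Lemma 1, the gluing then reveals every $\pi_i$.

Now let $\kappa<1$ and $S=\{1\}$. A vertex $v$ lies in no shared pair with probability $\prod_{w\neq v}(1-(\alpha-\beta)p_{vw})=n^{-\kappa+o(1)}$. The degree and second moment bounds in Lemma 4 apply unchanged to these events. So whp there are at least $L$ pairs of such vertices that lie in the *same* community and have distance at least $3$ in $U$.

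The proof of Lemma 3 applies to these pairs, since now no label changes. The map $\Phi_{vw}$ changes $\pi_2$ exactly at $v$ and $w$. So the injection of Section 4.3 works with $\pi_2$ in place of $\sigma$, and bounds the success probability by $1/L+o(1)$. ∎

## References

1. M. Z. Rácz and J. Zhang. Harnessing multiple correlated networks for exact community recovery. NeurIPS 2024. arXiv:2412.02796.
2. E. Abbe, A. S. Bandeira and G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* 62 (2016).
3. E. Mossel, J. Neeman and A. Sly. Consistency thresholds for the planted bisection model. *Electron. J. Probab.* 21 (2016).
4. M. Z. Rácz and A. Sridhar. Correlated stochastic block models: exact graph matching with applications to recovering communities. NeurIPS 2021. arXiv:2107.06767.
5. J. Gaudio, M. Z. Rácz and A. Sridhar. Exact community recovery in correlated stochastic block models. COLT 2022. arXiv:2203.15736.
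6. T. Ameen and B. Hajek. Aligning multiple inhomogeneous random graphs: fundamental limits of exact recovery. arXiv:2405.12293.
7. T. Ameen and B. Hajek. Converse bounds for multiple graph alignment and correlation detection based on last matching. arXiv:2608.14450.
8. D. Cullina, N. Kiyavash, P. Mittal and H. V. Poor. Partial recovery of Erdős–Rényi graph alignment via $k$-core alignment. arXiv:1809.03553.
9. M. Z. Rácz and A. Sridhar. Matching correlated inhomogeneous random graphs using the $k$-core estimator. ISIT 2023. arXiv:2302.05407.
10. C. Gao, Z. Ma, A. Y. Zhang and H. H. Zhou. Achieving optimal misclassification proportion in stochastic block models. *J. Mach. Learn. Res.* 18 (2017). arXiv:1505.03772.
11. O. Guédon and R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165 (2016).
12. S. Dhara, J. Gaudio, E. Mossel and C. Sandon. Spectral recovery of binary censored block models. SODA 2022. arXiv:2107.06338.
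13. D. Cullina and N. Kiyavash. Improved achievability and converse bounds for Erdős–Rényi graph matching. SIGMETRICS 2016.
14. A. Y. Zhang and H. H. Zhou. Minimax rates of community detection in stochastic block models. *Ann. Statist.* 44 (2016). arXiv:1507.05313.
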